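\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\begin{document}

\title{Share Sizes of $d$-Uniform Hypergraph Access Structures:\\ Saving $d$ Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study secret sharing among $n$ participants whose minimal authorized sets are the edges of an arbitrary $d$-uniform hypergraph, $d\ge3$. For fixed $d$, the best general bound in the literature is of order $n^{d-1}/\log n$, and coverings by complete multipartite hypergraphs provably cannot improve it. We show that the power of the logarithm can be made to grow linearly with $d$. We consider three settings: 1) fixed $d$ and long secrets, where we achieve information ratio $n^{d-1}/(\log n)^{d-o(1)}$, 2) fixed $d$ and one-symbol secrets, where we achieve share size $O((n/\log n)^{d-1})$, and 3) growing $d$ and one-symbol secrets, where we achieve share size $O(n)\binom nd(\log(n/d))^{-(1-o(1))(d-1)}$ as $n/d\to\infty$. All of the schemes are linear and perfectly private. Our achievability uses alignment of random masks, random partitions, ramp sharing, and a decomposition of the hypergraph into boxes without large empty sub-boxes. While a covering must account for every possible pattern of edges in a box, our schemes account only for every possible coalition, and a coalition is a product set.
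\end{abstract}

\section{Introduction}

In this paper, we study the share size of perfect secret sharing schemes. Threshold schemes were introduced by Shamir \cite{shamir} and Blakley \cite{blakley}. Ito, Saito and Nishizeki showed that every monotone access structure can be realized \cite{isn}, and Benaloh and Leichter showed how to turn any monotone formula into a scheme \cite{bl}. A basic class of access structures consists of those whose minimal authorized sets all have the same size $d$. Such a structure is described by a $d$-uniform hypergraph: a coalition that contains an edge must recover the secret, and a coalition that contains no edge must learn nothing, however large it is. The last requirement separates this model from the uniform access structures of \cite{aa}, in which all coalitions with more than $d$ members are authorized. Better schemes are known for special families, e.g., very dense graphs \cite{bfm} and almost all graphs \cite{bf}, and the case where $d$ is proportional to $n$ has been studied under the name of upslices \cite{an}. Here we consider the worst case.

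Sharing the secret separately on every edge gives shares of size $O(n^{d-1})$. Erd\H{o}s and Pyber saved a factor of $\log n$ for graphs by partitioning the edges into complete bipartite graphs \cite{ep}. Reference \cite{clt} extended this to hypergraphs and, using Stinson's decomposition theorem \cite{stinson}, obtained the information ratio
\begin{equation}\label{eq:old}
\left(\frac1{d!}+o(1)\right)\frac{n^{d-1}}{\log_2 n}.
\end{equation}
Recently, \cite{kpss} achieved \eqref{eq:old} for one-bit secrets, and showed that its constant is optimal for coverings by complete $d$-partite hypergraphs. Reference \cite{clt} also proved that fractional coverings by arbitrary complete multipartite hypergraphs cannot improve the order of \eqref{eq:old}, and concluded that any further progress needs a different method. To the best of our knowledge, \eqref{eq:old} is the best published bound for arbitrary hypergraphs of fixed uniformity.

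We show that the factor $\log n$ in \eqref{eq:old} can be replaced by $(\log n)^{d-o(1)}$. Our construction has three main components:
\begin{enumerate}
\item We divide the participants into small blocks. A tuple of $d-1$ blocks of size $b$ supports $2^{b^{d-1}}$ patterns of edges, which restricts coverings to $b^{d-1}=O(\log n)$. The same tuple supports only $2^{(d-1)b}$ coalitions. We use one random mask per coalition and add all of the relevant masks into a single symbol. This permits $b=\Omega(\log n)$ in $d-1$ coordinates simultaneously.

\item If a coalition has low density in some coordinate, the blocks in that coordinate can be larger. We use random partitions and ramp sharing to make this work for every coalition of a given density. The savings in different coordinates multiply.

\item We decompose the hypergraph into boxes in which every unauthorized coalition either is negligible in the last coordinate, or has densities with product at most $(\log n)^{-1+o(1)}$ in the other coordinates. This gives the $d$th logarithm.
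\end{enumerate}

Several ingredients are borrowed. Attaching masks to unauthorized sets is the idea of \cite{isn}, and sending a sum of masks is standard in linear conditional disclosure of secrets \cite{gkw}. We claim no priority for the one-block case of Lemma~\ref{lem:mask} below, which combines these two ideas. Protecting against coalitions of bounded size by hashing the participants comes from the robust disclosure protocols of \cite{abnp}, and ramp sharing is due to \cite{bm}. Passing to a sub-box on which the density cannot be increased is a standard device; see, e.g., the spread matrices of \cite{afklm}.

We do not determine the optimal share size. Lower bounds for this model, such as those of \cite{beimel}, remain polynomially smaller than our upper bounds.

\section{System Model, Definitions and the Result}

Let $\cH$ be a $d$-uniform hypergraph on a set $V$ of $n$ participants. A coalition $A\subseteq V$ is \emph{independent} if it contains no edge. In a linear scheme over a finite field $\F$, the dealer has a secret $s\in\F^k$, draws independent uniform random symbols, and gives each participant a list of linear functions of the secret and these symbols. The \emph{load} of a participant is the length of its list divided by $k$. The \emph{information ratio} of the scheme is the largest load. For $k=1$, this is the share size in field symbols.

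A scheme is \emph{correct} for an edge if the shares of its members determine $s$. It is \emph{private} for a coalition if the joint distribution of the shares of the coalition does not depend on $s$. It \emph{realizes} $\cH$ if it is correct for all edges and private for all independent coalitions.

Throughout, $d\ge3$. The main results of this paper are stated in the following theorems.

\begin{theorem}\label{thm:long}
Fix $d$, and let $|\F|\ge3dn$. Every $d$-uniform hypergraph on $n$ vertices is realized by a linear scheme over $\F$ with a secret of $dn$ symbols and information ratio
\begin{equation}
O_d\!\left(\frac{n^{d-1}(\log\log n)^{3d+6}}{(\log n)^{d}}\right).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:short}
Let $\F$ be any finite field, and let the secret be one symbol. Every $d$-uniform hypergraph on $n$ vertices is realized by linear schemes with the following share sizes:
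\begin{enumerate}
\item[1)] $O_d\big((n/\log n)^{d-1}\big)$, for fixed $d$;
\item[2)] at most
\begin{equation}\label{eq:growing}
8(n+2)\binom nd\left(\frac{16\log_2\mu}{\mu}\right)^{d-1},\qquad \mu=\log_2\lceil n/d\rceil,
\end{equation}
for every $d$ with $\lceil n/d\rceil\ge16$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

\subsection{Combining Schemes}

A scheme for one symbol can be repeated independently for longer secrets without changing the loads. We use two further standard operations \cite{bl}. In both, the component schemes use independent randomness, and their loads add.
\begin{enumerate}
\item[1)] \emph{Union:} Run several schemes on the same secret. The result is correct for an edge if one component is, and private for a coalition if all components are.
\item[2)] \emph{Splitting:} Write $s=s_1+\cdots+s_J$ with $s_1,\dots,s_{J-1}$ independent and uniform, and run the $j$th scheme on $s_j$. The result is correct for an edge if all components are, and private for a coalition if one component is.
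\end{enumerate}
We also split a symbol additively among several participants. A coalition that misses one of them then sees only uniform symbols, independent of everything else in its view.

\subsection{Partite Hypergraphs}\label{sec:partite}

A \emph{box} is a product $X=X_1\times\cdots\times X_d$ of disjoint sets of participants, and a $d$-partite hypergraph is a set $H\subseteq X$. A coalition is a tuple $(A_1,\dots,A_d)$ with $A_i\subseteq X_i$. It is independent if $H\cap(A_1\times\cdots\times A_d)=\emptyset$. Its \emph{densities} are $a_i=|A_i|/|X_i|$. We write
\begin{equation}
\vol(X)=\prod_{j}|X_j|,\qquad \vol_i(X)=\prod_{j\ne i}|X_j|.
\end{equation}

For fixed $d$, it suffices to treat partite hypergraphs with parts of size $n$. Indeed, take $d$ copies $V_1,\dots,V_d$ of $V$, and let $H\subseteq V_1\times\cdots\times V_d$ contain one ordering of each edge of $\cH$. Give each participant the shares of all of its copies. An independent set $A$ of $\cH$ then holds the shares of the independent coalition $(A,\dots,A)$ of $H$.

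A coalition that is independent in $H$ is independent in every subset of $H$. Therefore, if the edges of $H$ are covered by several hypergraphs, the union of schemes realizing them realizes $H$.

\subsection{Ramp Sharing}

The following lemma converts privacy with high probability into perfect privacy, at the cost of a factor of two.

\begin{lemma}\label{lem:ramp}
Let $|\F|\ge3dn$, and let $\mathcal A$ be a family of at most $2^{dn}$ coalitions. Suppose that a one-symbol linear scheme is chosen at random, such that every outcome is correct for all edges and gives participant $v$ at most $c_v$ symbols, and each coalition in $\mathcal A$ has privacy with probability at least $15/16$. Then there is a linear scheme with a secret of $dn$ symbols and loads at most $2c_v$, which is correct for all edges and private for all coalitions in $\mathcal A$.
\end{lemma}

A proof of this lemma is given in Appendix~\ref{app:ramp}.

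\section{Alignment of Masks}

In this section, we develop the scheme on which both theorems are based. Let $H\subseteq X_1\times\cdots\times X_d$, and partition $\{1,\dots,d\}$ into nonempty sets $I$ and $J$. For each $i\in I$, partition $X_i$ into $q_i$ \emph{blocks}, and assign to each block $W$ a family $\cF_W$ of at most $f_i$ subsets of $W$. Let $F=\prod_{i\in I}f_i$. We call a coalition \emph{admissible} if $A_i\cap W\in\cF_W$ for every $i\in I$ and every block $W$ of $X_i$.

\begin{lemma}\label{lem:mask}
Over any field, there is a one-symbol linear scheme which is correct for all edges of $H$ and private for all admissible independent coalitions. The load of a participant in $X_i$ is at most
\begin{equation}\label{eq:loads}
F\prod_{j\in I\setminus\{i\}}q_j\quad\text{if } i\in I,
\qquad\qquad
\prod_{j\in I}q_j\prod_{j\in J\setminus\{i\}}|X_j|\quad\text{if } i\in J.
\end{equation}
\end{lemma}

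\begin{proof}
For each tuple of blocks $\mathbf W=(W_i)_{i\in I}$ and each tuple $\mathbf S=(S_i)_{i\in I}$ with $S_i\in\cF_{W_i}$, draw an independent uniform mask $r_{\mathbf W,\mathbf S}$. Give it to every participant in $\bigcup_{i\in I}(W_i\setminus S_i)$.

For $y\in\prod_{j\in J}X_j$, say that $y$ \emph{avoids} $\mathbf S$ if there is no edge $(x,y)\in H$ with $x\in\prod_{i\in I}S_i$. For each $\mathbf W$ and $y$, form
\begin{equation}\label{eq:aligned}
z_{\mathbf W,y}=s+\sum_{\mathbf S:\ y\text{ avoids }\mathbf S}r_{\mathbf W,\mathbf S},
\end{equation}
and split this symbol additively among the members of $y$. Counting symbols gives \eqref{eq:loads}.

We first verify correctness. Let $(x,y)$ be an edge, and let $\mathbf W$ be the tuple of blocks containing $x$. The members of $y$ recover $z_{\mathbf W,y}$. If $y$ avoids $\mathbf S$, then $x_i\notin S_i$ for some $i\in I$, and this $x_i$ holds $r_{\mathbf W,\mathbf S}$. Thus, every mask in \eqref{eq:aligned} can be removed.

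Next, let $(A_1,\dots,A_d)$ be admissible and independent. Apart from independent uniform symbols, its view consists of the masks that it holds, and additive splittings of the symbols $z_{\mathbf W,y}$ with $y\in\prod_{j\in J}A_j$. For each $\mathbf W$, let $\mathbf S^*=(A_i\cap W_i)_{i\in I}$. By admissibility, the mask $r_{\mathbf W,\mathbf S^*}$ exists. No member of the coalition holds it. By independence, every $y\in\prod_{j\in J}A_j$ avoids $\mathbf S^*$, so this mask occurs in every symbol $z_{\mathbf W,y}$ that the coalition sees.

Therefore, adding any $\Delta\in\F$ to $s$, and subtracting $\Delta$ from $r_{\mathbf W,\mathbf S^*}$ for every $\mathbf W$, leaves the view unchanged. This change is a bijection on the masks, which proves privacy.
\end{proof}

The point of \eqref{eq:aligned} is that the masks for all possible coalitions occupy one symbol. Their number $F$ affects only the participants in the coordinates $I$. It is a product of the $f_i$, so its logarithm is additive over the coordinates, while the savings from the block sizes are multiplicative.

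\section{Achievability for One-Symbol Secrets}

In this section, we prove Theorem~\ref{thm:short}. We let $\cF_W$ consist of all subsets of $W$, so that every coalition is admissible.

\subsection{Fixed Uniformity}

Use the reduction in Section~\ref{sec:partite}, and apply Lemma~\ref{lem:mask} with $J=\{d\}$ and blocks of size at most
\begin{equation}
b=\left\lfloor\frac{\log_2n}{2(d-1)}\right\rfloor,
\end{equation}
where $n$ is large enough that $b\ge1$. Then $F\le\sqrt n$ and $q_i=\lceil n/b\rceil$. Adding the loads of the $d$ copies of a participant, we obtain the share size
\begin{equation}
\lceil n/b\rceil^{d-1}+(d-1)n^{d-3/2}=O_d\big((n/\log n)^{d-1}\big),
\end{equation}
which proves the first part.

\subsection{Growing Uniformity}

Let $m=\lceil n/d\rceil\ge16$, so that $\mu=\log_2m\ge4$. We first consider a partite hypergraph with parts of size at most $m$. Choose
\begin{equation}
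|J|=t=\left\lceil\frac d{\log_2\mu}\right\rceil,\qquad |I|=p=d-t,\qquad b=\left\lfloor\frac{t\mu}{p}\right\rfloor,
\end{equation}
and use blocks of size at most $b$. Since $t\le\lceil d/2\rceil$, we have $p\ge1$ and $b\le2\mu\le m$. Since $t/p\ge1/\log_2\mu$, we also have $b\ge\beta$, where $\beta=\mu/(2\log_2\mu)\ge1$.

Now $F\le2^{bp}\le m^t$ and $q_i\le2m/b$, so every load in \eqref{eq:loads} is at most $2^dm^d/b^p$. Moreover, $p\ge d-1-d/\log_2\mu$ and $\beta\le\mu$, which give
\begin{equation}
b^p\ge\beta^{d-1}\mu^{-d/\log_2\mu}=\beta^{d-1}2^{-d}.
\end{equation}
Thus, every load is at most $4^dm^d/\beta^{d-1}$.

For a general $\cH$, partition $V$ uniformly at random into $d$ parts of prescribed sizes $n_i\in\{\lfloor n/d\rfloor,\lceil n/d\rceil\}$. A fixed edge meets every part with probability
\begin{equation}
\pi=\frac{\prod_in_i}{\binom nd}\ge\frac{(m/2)^d}{\binom nd}.
\end{equation}
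With $\lceil(n+1)/\pi\rceil\le(n+2)/\pi$ independent partitions, the expected number of edges that fail this in all of them is at most $2^ne^{-(n+1)}<1$. Hence, $\cH$ is covered by at most $(n+2)/\pi$ partite hypergraphs with parts of size at most $m$. The union of their schemes has share size at most $(n+2)\binom nd8^d/\beta^{d-1}$, which equals \eqref{eq:growing}. This completes the proof of Theorem~\ref{thm:short}.

\section{Achievability for Long Secrets}

In this section, we prove Theorem~\ref{thm:long}. The uniformity $d$ is fixed, $n$ is sufficiently large, and all implied constants may depend on $d$. We write $\ell=\ln n$ and $\lambda=\ln\ln n$.

\subsection{Background}

Suppose that a coalition has density $a_i$ in coordinate $i$. A random block of size about $u/a_i$ then contains about $u$ of its members, and the families $\cF_W$ need only contain subsets of that size. We can afford $u=\ell^{1-o(1)}$. By \eqref{eq:loads} with $J=\{d\}$, the load in the last coordinate becomes about
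\begin{equation}
\frac{a_1\cdots a_{d-1}}{u^{d-1}}\vol_d(X).
\end{equation}
To gain another logarithm, we need $a_1\cdots a_{d-1}\le\ell^{-1+o(1)}$. In Section~\ref{sec:regular}, we find boxes in which this holds for every independent coalition, unless $a_d$ is very small. In Section~\ref{sec:scheme}, we construct a scheme for such a box, handling the exception with a second choice of $J$. In Section~\ref{sec:performance}, we cover an arbitrary hypergraph by such boxes and bound the loads.

\subsection{Regular Boxes}\label{sec:regular}

For a partite hypergraph $H$ and a box $X$, let $e(X)=|H\cap X|$. The \emph{edge density} of $X$ is $e(X)/\vol(X)$. For $0<\gamma\le1/2$, we call $X$ \emph{$\gamma$-regular} if $e(X)>0$ and every sub-box $Y\subseteq X$ satisfies
\begin{equation}\label{eq:regular}
e(Y)\le\left(\frac{\vol(Y)}{\vol(X)}\right)^{1-\gamma}e(X).
\end{equation}

\begin{lemma}\label{lem:exist}
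A box $U$ of edge density at least $\alpha>0$ contains a $\gamma$-regular box $X$ of edge density at least $\alpha$, with $|X_i|\ge\alpha^{1/\gamma}|U_i|$ for all $i$.
\end{lemma}

\begin{proof}
Choose a nonempty box $X\subseteq U$ that maximizes $e(X)/\vol(X)^{1-\gamma}$. It satisfies \eqref{eq:regular}. If $D$ is its edge density, comparison with $U$ gives $D\vol(X)^\gamma\ge\alpha\vol(U)^\gamma$. Since $\vol(X)\le\vol(U)$, we get $D\ge\alpha$. Since $D\le1$, we get $\vol(X)\ge\alpha^{1/\gamma}\vol(U)$, which implies the bound on each side.
\end{proof}

\begin{lemma}\label{lem:holes}
Let $X$ be $\gamma$-regular.
\begin{enumerate}
\item[1)] Every set $A_i\subseteq X_i$ of density $a_i$ meets at least $(1-\gamma)a_i\,e(X)$ edges of $H\cap X$.
\item[2)] Every independent coalition in $X$ with $a_d\ge\theta>0$ satisfies
\begin{equation}\label{eq:product}
a_1\cdots a_{d-1}\le\frac{\gamma}{1-\gamma}\left(1+\ln\frac d\theta\right).
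\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequality $(1-x)^{1-\gamma}\le1-(1-\gamma)x$ for $0\le x\le1$. By \eqref{eq:regular}, the number of edges that miss $A_i$ is at most $(1-a_i)^{1-\gamma}e(X)$. This proves the first part.

For the second part, let $P=a_1\cdots a_{d-1}$. Every edge that meets $A_d$ has a first coordinate $j<d$ in which it leaves the coalition. Hence, it lies in one of the disjoint boxes
\begin{equation}
A_1\times\cdots\times A_{j-1}\times(X_j\setminus A_j)\times X_{j+1}\times\cdots\times X_{d-1}\times A_d,\qquad j=1,\dots,d-1.
\end{equation}
Their volumes $v_j$, relative to $\vol(X)$, add up to $a_d(1-P)$. By the first part, \eqref{eq:regular}, and concavity,
\begin{equation}
(1-\gamma)a_d\le\sum_{j<d}v_j^{1-\gamma}\le d^\gamma\big(a_d(1-P)\big)^{1-\gamma}.
\end{equation}
Dividing by $a_d$ and writing $\kappa=(d/\theta)^\gamma\ge1$, we obtain $1-\gamma\le\kappa\big(1-(1-\gamma)P\big)$. Therefore,
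\begin{equation}
(1-\gamma)P\le1-\frac1\kappa+\frac\gamma\kappa\le\ln\kappa+\gamma,
\end{equation}
which is \eqref{eq:product}.
\end{proof}

\subsection{General Achievable Scheme for a Regular Box}\label{sec:scheme}

We fix the parameters
\begin{equation}\label{eq:params}
u=\left\lfloor\frac{\ell}{\lambda^2}\right\rfloor,\qquad
m=\lfloor e^{u/2}\rfloor,\qquad
\gamma=\frac{\lambda^4}{\ell},\qquad
\theta=e^{-\lambda^5},\qquad
\delta=\frac{2\lambda^9}{\ell}.
\end{equation}
Note that $m=n^{o(1)}$, while $m$ is larger than every fixed power of $\ell$. The right hand side of \eqref{eq:product} is at most $\delta$.

\begin{lemma}\label{lem:box}
Let $X$ be $\gamma$-regular, with $m^{3/4}\le|X_i|\le m$ for $i<d$, and $\sqrt n\le|X_d|\le n$. Then $H\cap X$ is realized by a linear scheme with a secret of $dn$ symbols, in which the load of a participant in $X_i$ is
\begin{equation}\label{eq:boxloads}
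O\big(\ell^{-2d-1}\big)\vol_i(X)\quad\text{if } i<d,
\qquad\qquad
O\big(\lambda^{3d+5}\ell^{-d}\big)\vol_d(X)\quad\text{if } i=d.
\end{equation}
\end{lemma}

\begin{proof}
To form random blocks of size $b$ in $X_i$, we order $X_i$ uniformly at random and cut it into $\lceil|X_i|/b\rceil$ consecutive blocks of size at most $b$. If $A_i$ has density at most $a$, then for each block $W$ and each positive integer $w$,
\begin{equation}\label{eq:tail}
\Pr\big[|A_i\cap W|\ge w\big]\le\binom bwa^w\le\left(\frac{eab}{w}\right)^w.
\end{equation}
A block has at most $(b+1)^w$ subsets of size less than $w$. The box contains at most $dn$ participants, so Lemma~\ref{lem:ramp} applies to any family of its coalitions.

\medskip
\noindent\emph{1) Coalitions with $a_1\cdots a_{d-1}\le\delta$.}
Let $K=\lfloor\log_2(1/\delta)\rfloor-d+1$. A \emph{profile} is a tuple $(k_1,\dots,k_{d-1})$ of nonnegative integers with sum $K$. There are $O(\lambda^{d-2})$ profiles. If $a_1\cdots a_{d-1}\le\delta$, then $\sum_{i<d}\lfloor\log_2(1/a_i)\rfloor\ge K$, where a term is infinite when $a_i=0$. Hence, some profile satisfies
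\begin{equation}\label{eq:profile}
a_i\le2^{-k_i},\qquad i=1,\dots,d-1.
\end{equation}

Fix a profile. Apply Lemma~\ref{lem:mask} with $J=\{d\}$, using random blocks of size
\begin{equation}
b_i=\lfloor u/8\rfloor\,2^{k_i}\le\ell^2
\end{equation}
in coordinate $i$, and the families of all subsets of size less than $u$. By \eqref{eq:tail}, a coalition satisfying \eqref{eq:profile} fails to be admissible with probability at most
\begin{equation}
(d-1)m\,(e/8)^u\le d\,e^{-u/2}<\frac1{16}.
\end{equation}
Lemma~\ref{lem:ramp} now gives a scheme which is correct for all edges, and private for all independent coalitions satisfying \eqref{eq:profile}.

We next bound its loads. Since $q_i\le2|X_i|/b_i$ and $2^K\ge2^{-d}/\delta$, the load in $X_d$ is at most
\begin{equation}
2\prod_{i<d}q_i\le\frac{2^d\vol_d(X)}{\lfloor u/8\rfloor^{d-1}2^K}
=O\!\left(\frac{\delta}{u^{d-1}}\right)\vol_d(X)
=O\!\left(\frac{\lambda^{2d+7}}{\ell^d}\right)\vol_d(X).
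\end{equation}
In addition, $F\le(\ell^2+1)^{u(d-1)}=e^{O(\ell/\lambda)}\le n^{1/4}$. Thus, the load in $X_i$, for $i<d$, is at most
\begin{equation}
2F\,\frac{\vol_i(X)}{|X_d|}\le2n^{-1/4}\vol_i(X).
\end{equation}
The sums of these loads over all profiles satisfy \eqref{eq:boxloads}.

\medskip
\noindent\emph{2) Coalitions with $a_d<\theta$.}
Apply Lemma~\ref{lem:mask} with $J=\{1\}$. In coordinates $2,\dots,d-1$, use blocks of size one, with both subsets allowed. In coordinate $d$, use random blocks of size $b'=\lceil\ell^{2d+1}\rceil$, and the families of all subsets of size less than $u'=\lfloor\ell/\lambda^4\rfloor$. By \eqref{eq:tail}, a coalition with $a_d<\theta$ fails to be admissible with probability at most
\begin{equation}
n(\theta b')^{u'}\le n\,e^{-\ell\lambda/4}<\frac1{16}.
\end{equation}
Lemma~\ref{lem:ramp} gives a scheme which is correct for all edges, and private for all such independent coalitions.

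Its load in $X_1$ is at most $(4/b')\vol_1(X)$. Here
\begin{equation}
F\le2^{d-2}(b'+1)^{u'}=e^{O(\ell/\lambda^3)}\le m^{1/2},
\end{equation}
since $\ln m=(1+o(1))\ell/(2\lambda^2)$. Thus, its load in $X_i$, for $i>1$, is at most
\begin{equation}
2F\,\frac{\vol_i(X)}{|X_1|}\le2m^{-1/4}\vol_i(X).
\end{equation}
These loads also satisfy \eqref{eq:boxloads}.

\medskip
Finally, split the secret among the schemes for all profiles and the scheme of the second case. All of the components are correct for every edge. By Lemma~\ref{lem:holes}, every independent coalition falls under one of the two cases, so at least one component is private for it.
\end{proof}

\subsection{Performance Analysis}\label{sec:performance}

By Section~\ref{sec:partite}, we may assume that $H\subseteq V_1\times\cdots\times V_d$ with $|V_i|=n$. After adding isolated dummy vertices, divide each of $V_1,\dots,V_{d-1}$ into $\lceil n/m\rceil$ parts of size exactly $m$. We treat each of the resulting boxes
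\begin{equation}
Q=P_1\times\cdots\times P_{d-1}\times V_d
\end{equation}
separately, and take the union of all of the schemes constructed below.

We maintain a residual hypergraph, initially $H\cap Q$, and delete edges as they are covered. Degrees, densities and regularity refer to the current residual hypergraph. Let $k_0=O(\lambda)$ be the least integer with $2^{-k_0}\le\ell^{-d}$. We proceed in stages $k=1,\dots,k_0$. In stage $k$, put $\alpha=2^{-k}\ge\ell^{-d}/2$. At the start of this stage, every vertex of $V_d$ will have degree at most $2\alpha m^{d-1}$; this is trivially true for $k=1$. Let
\begin{equation}
Z=\{z\in V_d:\ \deg z>\alpha m^{d-1}\},
\end{equation}
which we update after every deletion.

\medskip
\noindent\emph{1) Regular boxes.}
While $|Z|\ge n/\ell^{d+1}$, apply Lemma~\ref{lem:exist} to $P_1\times\cdots\times P_{d-1}\times Z$, whose edge density exceeds $\alpha$. By \eqref{eq:params},
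\begin{equation}
\alpha^{1/\gamma}\ge\exp\left(-\frac{(d\lambda+1)\ell}{\lambda^4}\right)\ge m^{-1/4}.
\end{equation}
Hence, the resulting regular box $X$ meets the size conditions of Lemma~\ref{lem:box}. Use that lemma to realize the residual edges in $X$, and delete them. At least one edge is deleted each time, so this step terminates.

\medskip
\noindent\emph{2) End of a stage.}
Once $|Z|<n/\ell^{d+1}$, give each $z\in Z$ an independent uniform mask $r_z$. For each residual edge $(x,z)$ with $z\in Z$, split $s+r_z$ additively among the $d-1$ members of $x$, and delete the edge. This is correct for the deleted edges. An independent coalition that can assemble $s+r_z$ does not contain $z$, so it does not know $r_z$, and the scheme is private.

The load is at most $1$ in $V_d$, and at most $m^{d-2}n/\ell^{d+1}$ in the other coordinates. All degrees in $V_d$ are now at most $\alpha m^{d-1}$, as required for the next stage.

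\medskip
\noindent\emph{3) Remaining edges.}
After the last stage, all degrees in $V_d$ are at most $m^{d-1}/\ell^d$. For every $x\in P_1\times\cdots\times P_{d-1}$, split an independent uniform mask $r_x$ additively among the members of $x$. For each residual edge $(x,z)$, give $s+r_x$ to $z$. This is correct, and an independent coalition that holds $s+r_x$ cannot assemble $r_x$, so it is private. The load is at most $m^{d-1}/\ell^d$ in $V_d$, and at most $m^{d-2}$ in the other coordinates.

\medskip
The last two schemes are repeated for each of the $dn$ symbols of the secret. It remains to add up the loads from the regular boxes. By the first part of Lemma~\ref{lem:holes}, applied to a single vertex, deleting a regular box $X$ in stage $k$ removes at least
\begin{equation}\label{eq:charge}
(1-\gamma)\frac{e(X)}{|X_i|}\ge\frac\alpha2\vol_i(X)
\end{equation}
edges at each vertex of $X_i$.

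A vertex $z\in V_d$ starts stage $k$ with at most $2\alpha m^{d-1}$ edges. By \eqref{eq:charge}, the boxes of this stage that contain $z$ satisfy
\begin{equation}
\sum_X\vol_d(X)\le4m^{d-1}.
\end{equation}
Using \eqref{eq:boxloads}, summing over the $O(\lambda)$ stages, and including the other two steps, the load of $z$ in $Q$ is
\begin{equation}\label{eq:zload}
O\big(m^{d-1}\lambda^{3d+6}/\ell^d\big).
\end{equation}

A vertex $x\in P_i$, $i<d$, has at most $m^{d-2}n$ edges in $Q$. Since $\alpha\ge\ell^{-d}/2$ in every stage, \eqref{eq:charge} shows that the boxes containing $x$, over all stages, satisfy
\begin{equation}
\sum_X\vol_i(X)\le4\ell^dm^{d-2}n.
\end{equation}
Using \eqref{eq:boxloads} and including the other two steps, the load of $x$ in $Q$ is
\begin{equation}\label{eq:xload}
O\big(m^{d-2}n\lambda/\ell^{d+1}\big).
\end{equation}

A vertex of $V_d$ belongs to $\lceil n/m\rceil^{d-1}$ boxes $Q$, and every other vertex belongs to $\lceil n/m\rceil^{d-2}$ of them. Multiplying \eqref{eq:zload} and \eqref{eq:xload} by these counts, and adding over the $d$ copies of a participant, we obtain the information ratio
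\begin{equation}
O\big(n^{d-1}\lambda^{3d+6}/\ell^d\big),
\end{equation}
which completes the proof of Theorem~\ref{thm:long}.

\section{Conclusion}

In this paper, we studied perfect secret sharing for arbitrary $d$-uniform hypergraphs. We showed that the order $n^{d-1}/\log n$, which is optimal for coverings by complete multipartite hypergraphs, can be improved to $n^{d-1}/(\log n)^{d-o(1)}$ by linear schemes. For one-symbol secrets over any field, we saved $d-1$ logarithms, and we obtained a corresponding saving when $d$ grows with $n$. The savings come from indexing masks by coalitions, whose product structure makes them few, and from placing all of these masks in one symbol. Whether share size $n^{d-1-\varepsilon}$ is achievable for fixed $d$ and some $\varepsilon>0$ remains open.

\appendix

\section{Proof of Lemma~\ref{lem:ramp}}\label{app:ramp}

Let $N=2dn$, and draw $N$ independent outcomes of the random scheme. For a fixed coalition in $\mathcal A$, the probability that at least $N/2$ of them are not private is at most
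\begin{equation}
2^N16^{-N/2}=2^{-N}.
\end{equation}
Since $|\mathcal A|\le2^{N/2}$, we can fix $N$ outcomes such that, for every coalition in $\mathcal A$, fewer than $N/2$ are not private.

Choose $3N/2$ distinct points $\xi_1,\dots,\xi_{N/2},\eta_1,\dots,\eta_N$ of $\F$. Given the secret $(s_1,\dots,s_{N/2})$, draw a uniform polynomial $g$ of degree less than $N$, subject to $g(\xi_i)=s_i$ for all $i$. Share $g(\eta_j)$ with the $j$th scheme, using fresh randomness for each $j$. Participant $v$ receives at most $Nc_v$ symbols, so its load is at most $2c_v$.

The members of an edge recover all $N$ values $g(\eta_j)$, and hence the secret. For a coalition in $\mathcal A$, the view in each private component has the same distribution for every value of the symbol being shared. Its total view is therefore a randomized function of fewer than $N/2$ values $g(\eta_j)$. By polynomial interpolation, these values are jointly uniform for every secret, which completes the proof.

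\end{document}
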